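# The exact price of linear estimation under arbitrary sampling designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a linear functional of a bounded finite population from a random subset of its entries, drawn from an arbitrary known design. We prove that the minimax squared error among linear estimators is at most $\pi/2$ times the minimax squared error among all estimators, and that no smaller constant is valid. This answers a question of Chen, Valiant and Valiant. The upper bound extends to quadratically convex parameter spaces and to the joint choice of design and estimator. With the constant $1.89$, it also holds under Gaussian measurement error.

## 1. Introduction

Let $\theta=(\theta_1,\dots,\theta_N)$ be the unknown values of a finite population. A *design* is a known probability distribution $(p_\omega)$ on a finite set $\Omega$, where each outcome $\omega$ specifies a sample $S_\omega\subset\{1,\dots,N\}$ and a vector $b_\omega\in\mathbb R^N$. We draw $\omega$, observe it together with

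$$
Y_i=\theta_i+\sigma_{\omega i}\,\varepsilon_i,\qquad i\in S_\omega, \tag{1.1}
$$

and estimate $\langle b_\omega,\theta\rangle$. The $\varepsilon_i$ are independent standard Gaussian variables, and the $\sigma_{\omega i}\ge0$ are known. Our main concern is the *noiseless* case, where every $\sigma_{\omega i}$ is zero and the design is the only source of randomness.

This model underlies design-based inference in surveys and randomized experiments. Most estimators in use, including the Horvitz–Thompson and regression estimators, are linear in the observed values. Minimax results for particular designs and parameter spaces can be found in Bickel and Lehmann [3], Hodges and Lehmann [13], Cheng and Li [7] and Gabler [10].

Chen, Valiant and Valiant [6] took up the noiseless problem for arbitrary designs, with $\theta\in[-1,1]^N$ and with the mean of a random subset as the target. They gave a semidefinite program whose solution is within a factor $\pi/2$ of the best linear estimator (*semilinear*, in their terminology). Brown-Cohen [5] later obtained faster algorithms. The authors of [6] also found a design for which a nonlinear estimator does slightly better than every linear one, by a factor of about $1.004$, and asked how large this gap can be. To our knowledge, no bound independent of $N$ has been available. The purpose of this paper is to determine the largest possible gap.

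An estimator $\delta=\delta(\omega,Y)$ has risk

$$
R(\theta,\delta)=\sum_\omega p_\omega\,E\big(\delta(\omega,Y)-\langle b_\omega,\theta\rangle\big)^2 .
$$

It is *linear* if $\delta(\omega,Y)=\sum_{i\in S_\omega}a_{\omega i}Y_i$, where the weights may depend on $\omega$ and on the design in any way. For a parameter space $\Theta$, put

$$
R(\Theta)=\inf_{\delta}\sup_{\theta\in\Theta}R(\theta,\delta),\qquad
R_L(\Theta)=\inf_{\delta\text{ linear}}\ \sup_{\theta\in\Theta}R(\theta,\delta).
$$

Our main result is

$$
\sup\frac{R_L([-1,1]^N)}{R([-1,1]^N)}=\frac\pi2, \tag{1.2}
$$

where the supremum is over all $N$ and all noiseless designs with positive minimax risk. Restricting the targets to means of subsets does not change the supremum.

Several variants reduce to this formulation. By Jensen's inequality, neither minimax risk changes if we allow randomized estimators or merge outcomes with identical $(S_\omega,b_\omega,\sigma_\omega)$. An intercept does not help a linear estimator when $\Theta=-\Theta$. A vector target under quadratic loss is covered by including a random coordinate of the target in $\omega$.

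Our method comes from Pinsker [18], in the form used by Xu and Liang [22] for predictive densities. They first exchange an infimum and a supremum to find the least favorable Gaussian prior. They then show that this prior has almost all of its mass in the parameter space, so that it also gives a lower bound for arbitrary procedures. The first step carries over to our problem. The second does not, since the least favorable Gaussian prior can lie almost entirely outside the cube. We instead map the prior into the parameter space one coordinate at a time, and show that this keeps a fraction $2/\pi$ of its Bayes risk.

Section 2 introduces the Gaussian model associated with a design, and Section 3 uses it to bound the linear minimax risk. Section 4 treats arbitrary estimators and proves (1.2). Section 5 applies the results to simple random sampling, to experiments with interference and to selective prediction. Two proofs are deferred to the Appendix.

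## 2. Connection to Gaussian models

Unless stated otherwise, $\Theta\subset\mathbb R^N$ is a nonempty compact set with the following properties.

* It is *solid*: if $\theta\in\Theta$ and $|\theta_i'|\le|\theta_i|$ for all $i$, then $\theta'\in\Theta$.
* It is *quadratically convex*: the set $\{(\theta_1^2,\dots,\theta_N^2):\theta\in\Theta\}$ is convex.

Examples are centered boxes, weighted $\ell_q$ balls with $q\ge2$, and intersections of such sets. We delete any coordinate that vanishes on all of $\Theta$. The class of covariance matrices

$$
\mathcal C(\Theta)=\Big\{\Sigma\succeq0:\ \big(\Sigma_{11}^{1/2},\dots,\Sigma_{NN}^{1/2}\big)\in\Theta\Big\}
$$

is then compact and convex. It contains $\theta\theta^t$ for every $\theta\in\Theta$, and it contains a positive definite diagonal matrix.

For a vector $a\in\mathbb R^N$ supported on $S_\omega$, define

$$
\rho_\omega(a,\Sigma)=(b_\omega-a)^t\Sigma(b_\omega-a)+\sum_{i\in S_\omega}a_i^2\sigma_{\omega i}^2,
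\qquad
V_\omega(\Sigma)=\inf_a\rho_\omega(a,\Sigma).
$$

If $\theta$ in (1.1) is replaced by $G\sim N(0,\Sigma)$, then $V_\omega(\Sigma)$ is the posterior variance of $\langle b_\omega,G\rangle$. We drop the index $\omega$ when it is fixed.

**Lemma 2.1.** *The function $V$ is concave and upper semicontinuous. The infimum defining it is attained at some $a$, and $c=b-a$ satisfies*

$$
(\Sigma c)_i=a_i\sigma_i^2\quad(i\in S),\qquad
V(\Sigma)=c^t\Sigma c+\sum_{i\in S}a_i^2\sigma_i^2=b^t\Sigma c. \tag{2.1}
$$

*Proof.* The function $V$ is an infimum of affine functions of $\Sigma$, which gives the first claim. A nonnegative quadratic function attains its infimum, and the first relation in (2.1) says that the gradient vanishes there. It implies $a^t\Sigma c=\sum_{i\in S}a_i^2\sigma_i^2$. Adding $c^t\Sigma c$ gives the second relation. ∎

*Remark.* Quadratic convexity was introduced by Donoho, Liu and MacGibbon [8]. They proved that $R_L\le1.25R$ when every coordinate is observed in Gaussian noise and the loss is $\|\hat\theta-\theta\|^2$. Their problem separates into scalar problems, which ours does not. Juditsky and Nemirovski [14] allow general linear observations and targets, at the cost of a logarithmic factor.

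## 3. Linear minimax risk

The risk of a linear estimator depends on a prior only through its second moments.

**Lemma 3.1.** *The linear estimator with weights $a=(a_\omega)$ has risk $\sum_\omega p_\omega\rho_\omega(a_\omega,\theta\theta^t)$. Hence, for any bounded set $\Theta$ and any prior on it with $E\theta\theta^t=\Sigma$,*

$$
R_L(\Theta)\ge\sum_\omega p_\omega V_\omega(\Sigma).
$$

*Proof.* The first statement is the decomposition into squared bias and variance. For the second, average over the prior and minimize over each $a_\omega$. ∎

Let

$$
R_G(\Theta)=\max_{\Sigma\in\mathcal C(\Theta)}\sum_\omega p_\omega V_\omega(\Sigma)
$$

be the largest Bayes risk among centered Gaussian priors with covariance in $\mathcal C(\Theta)$. These priors are not supported on $\Theta$.

We use Sion's minimax theorem [21]. Consider a function on a product of two convex sets, one of them compact. If it is convex and lower semicontinuous in the first variable, and concave and upper semicontinuous in the second, then the infimum over the first commutes with the supremum over the second.

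**Theorem 3.2.** *We have*

$$
R_G(\Theta)=\min_a\max_{\Sigma\in\mathcal C(\Theta)}\sum_\omega p_\omega\rho_\omega(a_\omega,\Sigma). \tag{3.1}
$$

*The linear estimator $\delta_G$ defined by a minimizer has risk at most $R_G(\Theta)$ throughout $\Theta$. In particular, $R_L(\Theta)\le R_G(\Theta)$.*

*Proof.* The sum in (3.1) is continuous, convex in $a$ and affine in $\Sigma$. Exchanging the two optimizations and minimizing separately for each $\omega$ gives $R_G(\Theta)$. The minimum is attained: after discarding outcomes of probability zero, the inner maximum tends to infinity with $\|a\|$, because $\mathcal C(\Theta)$ contains a positive definite matrix. The risk bound follows from Lemma 3.1, since $\theta\theta^t\in\mathcal C(\Theta)$. ∎

*Remark.* For the cube and noiseless data, (3.1) is the semidefinite program of [6]. That paper proves $R_G\le(\pi/2)R_L$ from the positive semidefinite Grothendieck inequality (see Nesterov [17]). This compares $\delta_G$ with linear estimators only.

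## 4. Overall minimax risk

We now convert a Gaussian prior into a prior on $\Theta$. Fix $\Sigma\in\mathcal C(\Theta)$, let $G\sim N(0,\Sigma)$, and put $\tau_i=\Sigma_{ii}^{1/2}$. Given $\varphi:\mathbb R\to[-1,1]$, define

$$
\theta_i=\tau_i\,\varphi(G_i/\tau_i), \tag{4.1}
$$

with $\theta_i=0$ if $\tau_i=0$. Since $\Theta$ is solid and contains $(\tau_1,\dots,\tau_N)$, this vector always lies in $\Theta$. Below, $Z$ denotes a standard Gaussian variable.

**Lemma 4.1.** *Fix $\omega$, draw $\theta$ from (4.1), and let $f$ be any measurable function of the observations (1.1).*

(i) *If the observations are noiseless and $\varphi=\operatorname{sign}$, then*

$$
E\big(\langle b,\theta\rangle-f(Y)\big)^2\ge\frac2\pi V(\Sigma).
$$

(ii) *For arbitrary noise levels, if $\varphi$ is Lipschitz and piecewise continuously differentiable with $E\varphi'(Z)^2\le1$, then*

$$
E\big(\langle b,\theta\rangle-f(Y)\big)^2\ge\big(E\varphi'(Z)\big)^2\,V(\Sigma).
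$$

*Proof.* We may assume that $V(\Sigma)>0$ and $Ef(Y)^2<\infty$. Part (ii) is proved in the Appendix.

For (i), take $c$ from Lemma 2.1 and set $T=\langle c,G\rangle$. By (2.1), $ET^2=V(\Sigma)$ and $ETG_i=(\Sigma c)_i=0$ for $i\in S$. Thus $T$ is independent of $(G_i)_{i\in S}$. The observations are a function of $(G_i)_{i\in S}$, so $ETf(Y)=0$.

If $\tau_i>0$, then $E(T\mid G_i)=(\Sigma c)_iG_i/\tau_i^2$. Therefore

$$
ET\theta_i=\frac{(\Sigma c)_i}{\tau_i}\,E|G_i|=\sqrt{2/\pi}\,(\Sigma c)_i .
$$

The two ends of this identity also agree when $\tau_i=0$, since both vanish. Summing and using (2.1), we obtain

$$
E\,T\big(\langle b,\theta\rangle-f(Y)\big)=\sqrt{2/\pi}\;b^t\Sigma c=\sqrt{2/\pi}\;V(\Sigma).
$$

The Cauchy–Schwarz inequality completes the proof. ∎

*Remark.* Taking signs of a Gaussian vector and retaining the linear part is the device behind Rietz's proof of Grothendieck's inequality [20]; see also Alon and Naor [1]. The additional point here is that $T$ is orthogonal to every function of the observed coordinates, linear or not. Placing the prior on a rectangle inscribed in $\Theta$ follows [8].

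The prior (4.1) does not depend on $\omega$, so the lemma can be averaged over the design.

**Theorem 4.2.** *For every noiseless design and every compact, solid, quadratically convex $\Theta$,*

$$
R(\Theta)\le R_L(\Theta)\le R_G(\Theta)\le\frac\pi2\,R(\Theta). \tag{4.2}
$$

*For arbitrary noise levels, the same inequalities hold with $1.89$ in place of $\pi/2$.*

*Proof.* The first inequality is trivial, and the second is Theorem 3.2. For the third, let $\Sigma$ attain $R_G(\Theta)$. The maximum risk of any estimator is at least its average risk under (4.1). With $\varphi=\operatorname{sign}$, Lemma 4.1(i) bounds this average from below by

$$
\frac2\pi\sum_\omega p_\omega V_\omega(\Sigma)=\frac2\pi R_G(\Theta).
$$

In the presence of noise, take $\varphi(z)=\max\{-1,\min(4z/3,1)\}$. We have $P(|Z|<3/4)=0.5467\ldots$, so

$$
E\varphi'(Z)^2=\tfrac{16}9P(|Z|<3/4)<1,\qquad
\big(E\varphi'(Z)\big)^2=\tfrac{16}9P(|Z|<3/4)^2>0.531>1/1.89.
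$$

Lemma 4.1(ii) gives the claim. ∎

In particular, the efficiently computable estimator of [6] is within $\pi/2$ of the best of *all* estimators. We next show that this factor is unavoidable for linear estimators, however they are computed.

**Theorem 4.3.** *For $N=2^d$ and $\Theta=[-1,1]^N$, there are noiseless designs, with means of subsets as targets, such that*

$$
\frac{R_L(\Theta)}{R(\Theta)}\ge\frac\pi2-O(d^{-1/10})\qquad\text{as }d\to\infty.
$$

*Proof.* Index the population by $u\in\{-1,1\}^d$ and write

$$
\theta(u)=\sum_{A\subset\{1,\dots,d\}}\hat\theta_A\prod_{j\in A}u_j .
$$

Parseval's identity gives $\sum_A\hat\theta_A^2\le1$. We abbreviate $\hat\theta_{\{j\}}$ to $\hat\theta_j$ and put

$$
k=\lceil d^{1/2}\rceil,\qquad\eta=d^{-1/4},\qquad\lambda=d^{-1/10}.
$$

Assume that $d$ is large enough for $\lambda\le1/2$.

The sample consists of independent uniform points $U_1,\dots,U_k$. Independently of them, draw a uniform point $z$ and a set $J\subset\{1,\dots,d\}$ containing each index independently with probability $\eta$. The target is the mean of $\theta$ over the subcube $\{u:u_j=z_j\text{ for }j\in J\}$. It equals

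$$
\sum_{A\subset J}\hat\theta_A\prod_{j\in A}z_j. \tag{4.3}
$$

*Linear estimators.* Use the prior $\theta(u)=u_I$, with $I$ uniform on $\{1,\dots,d\}$. The target is then $y_I$, where $y_j=z_j1\{j\in J\}$. Given the design outcome, a linear estimator has average squared error of the form

$$
\frac1d\Big\|y-\sum_{l=1}^ka_lU_l\Big\|^2\ge\frac1d\|(\mathbf I-\Pi)y\|^2,
$$

where $\Pi$ is the orthogonal projection onto the span of $U_1,\dots,U_k$. The vector $y$ is independent of $\Pi$, and $Eyy^t=\eta\mathbf I$. Consequently,

$$
R_L(\Theta)\ge\eta(1-k/d). \tag{4.4}
$$

*Small coefficients.* We claim that for every $\theta\in\Theta$ and every $D\subset\{1,\dots,d\}$,

$$
w^2:=\sum_{j\in D}\hat\theta_j^2\le\frac2\pi+2\max_{j\in D}|\hat\theta_j|. \tag{4.5}
$$

Suppose that $w>0$, and let $\ell(U)=\sum_{j\in D}\hat\theta_jU_j$ for a uniform point $U$. Then $w^2=E\theta(U)\ell(U)\le E|\ell(U)|$.

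We use the mean central limit theorem of Goldstein [12]: if independent centered variables $X_j$ have total variance one, then the Wasserstein distance $W_1$ between their sum and $Z$ is at most $\sum_jE|X_j|^3$. Applied to $\ell(U)/w$, it gives

$$
w^2\le w\sqrt{2/\pi}+\max_{j\in D}|\hat\theta_j|.
$$

Since $w\sqrt{2/\pi}\le(w^2+2/\pi)/2$, the claim follows.

*A nonlinear estimator.* Set

$$
\tilde\theta_\emptyset=\frac1k\sum_{l=1}^k\theta(U_l),\qquad
\tilde\theta_j=\frac1k\sum_{l=1}^k\theta(U_l)U_{l,j},\qquad
\beta_j=\tilde\theta_j1\{|\tilde\theta_j|>\lambda\},
$$

and take $\delta=\tilde\theta_\emptyset+\sum_{j\in J}\beta_jz_j$. Compare this with (4.3), and average first over $z$ and then over $J$. This yields

$$
R(\theta,\delta)=E(\tilde\theta_\emptyset-\hat\theta_\emptyset)^2
+\eta\,E\sum_{j=1}^d(\beta_j-\hat\theta_j)^2
+\sum_{|A|\ge2}\eta^{|A|}\hat\theta_A^2. \tag{4.6}
$$

The first term is at most $1/k\le\eta^2$, and the last is at most $\eta^2$.

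By Hoeffding's inequality, the event $\max_j|\tilde\theta_j-\hat\theta_j|\le\lambda^2$ fails with probability at most $2de^{-k\lambda^4/2}$. When it fails, the middle sum in (4.6) is at most $4d$. When it holds, there are two kinds of indices.

* If $|\tilde\theta_j|>\lambda$, then $|\hat\theta_j|>\lambda/2$. There are at most $4/\lambda^2$ such indices, and each contributes at most $\lambda^4$.
* Otherwise $\beta_j=0$ and $|\hat\theta_j|\le3\lambda/2$. By (4.5), these indices together contribute at most $2/\pi+3\lambda$.

Since $k\lambda^4\ge d^{1/10}$, we conclude that, uniformly over $\Theta$,

$$
R(\theta,\delta)\le\eta\Big(\frac2\pi+3\lambda+4\lambda^2+2\eta+8d^2e^{-d^{1/10}/2}\Big)
=\eta\Big(\frac2\pi+O(d^{-1/10})\Big).
$$

Together with (4.4), this proves the theorem. ∎

Theorems 4.2 and 4.3 establish (1.2).

*Remark.* Inequality (4.5) is a version of the "$2/\pi$ theorem" of Khot, Kindler, Mossel and O'Donnell [16]. The contrast between coordinate functions and functions with small coefficients is borrowed from their work on hardness of approximation. Here it has a statistical role: the sample is large enough for thresholding to identify a coordinate function, but too small for a linear estimator to benefit.

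*Remark.* For general vectors $b_\omega$, the factor $\pi/2$ is also the computational limit for evaluating the minimax risk. If all samples are empty, then $R([-1,1]^N)$ is the maximum of $\theta^t(\sum_\omega p_\omega b_\omega b_\omega^t)\theta$ over the cube. Briët, Regev and Saket [4] show that approximating the maximum of a positive semidefinite form on the cube within any constant factor below $\pi/2$ is NP-hard.

The design itself is often at the statistician's disposal. Let $\Omega$ be a finite list of feasible outcomes, and let $R^*$ and $R_L^*$ be the infima of $R(\Theta)$ and $R_L(\Theta)$ over all distributions $p$ on $\Omega$.

**Corollary 4.4.** *In the noiseless case,*

$$
R^*\le R_L^*\le\max_{\Sigma\in\mathcal C(\Theta)}\min_{\omega\in\Omega}V_\omega(\Sigma)\le\frac\pi2R^*.
$$

*With noise, the same holds with $1.89$ in place of $\pi/2$.*

*Proof.* Take the infimum over $p$ in Theorem 4.2. By Lemma 2.1 and Sion's theorem,

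$$
\inf_p\max_\Sigma\sum_\omega p_\omega V_\omega(\Sigma)=\max_\Sigma\min_\omega V_\omega(\Sigma).
$$

This is the middle term in the statement. ∎

We have not determined the best constant in the presence of noise; our results place it in $[\pi/2,\,1.89]$. Our lower bounds also do not cover sampling that adapts to the observed values.

## 5. Examples

All three examples are noiseless. In the first and the third, linear estimators lose nothing, exactly and asymptotically respectively.

**Example 1 (Simple random sampling).** Draw $n<N$ units without replacement, and estimate the population mean $\bar\theta$. Put $\nu=(N-n)/\{n(N-1)\}$ and $\alpha=1/(1+\sqrt\nu)$. The sample mean multiplied by $\alpha$ has risk

$$
\alpha^2\nu\Big(\frac{\|\theta\|^2}N-\bar\theta^2\Big)+(1-\alpha)^2\bar\theta^2=\alpha^2\nu\,\frac{\|\theta\|^2}N .
$$

By (3.1), $R_G\le\alpha^2\nu$ on the cube. Hodges and Lehmann [13] showed that $R=\alpha^2\nu$, so $R=R_L=R_G$ here.

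The same design shows that quadratic convexity cannot be dropped. Take $\Theta=\{\theta:N^{-1}\sum_i|\theta_i|^q\le1\}$ with $1<q<2$. Averaging the observations after clipping them at $\pm n^{1/q}$ gives squared bias and variance each at most $n^{2/q-2}$. Hence $R\le2n^{2/q-2}$.

Now consider the prior that chooses, with equal probabilities, the vector $\mathbf 1$ or $N^{1/q}$ times a random coordinate vector. Its second moment matrix is

$$
\Sigma=\tfrac12\mathbf 1\mathbf 1^t+\tfrac12N^{2/q-1}\mathbf I .
$$

In the corresponding Gaussian model, the common component has posterior variance $(2+2nN^{1-2/q})^{-1}$. The remainder of the target has variance $N^{2/q-2}/2$. Thus $V_\omega(\Sigma)\to1/2$ as $N\to\infty$ with $n$ fixed, and Lemma 3.1 shows that $R_L/R$ is unbounded.

**Example 2 (Experiments with interference).** In the framework of Aronow and Samii [2], a treatment assignment $z$ gives unit $i$ an exposure $e_i(z)$ and reveals the potential outcome $\theta_{i,e_i(z)}$. Thus $S_z=\{(i,e_i(z))\}_i$. Direct, spillover and global average effects are all linear functionals $\langle b,\theta\rangle$. Kandiros, Pipis, Daskalakis and Harshaw [15] construct designs and linear estimators for such effects on arbitrary networks.

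Suppose that the potential outcomes lie in a cube, or in an $\ell_q$ ball with $q\ge2$. By Corollary 4.4, the minimax risk over all nonadaptive designs and all estimators is within a factor $\pi/2$ of

$$
\max_{\Sigma\in\mathcal C(\Theta)}\ \min_z\ \operatorname{Var}\big(\langle b,G\rangle\mid G_{S_z}\big),\qquad G\sim N(0,\Sigma).
$$

For every network, a linear estimator and a suitable design attain this bound. Nonlinear estimation therefore cannot improve the minimax rate.

**Example 3 (Selective prediction).** A forecaster chooses a time $t\ge0$ and a length $m\ge1$ at random, with $t+m\le N$. After seeing $\theta_1,\dots,\theta_t$, it predicts $m^{-1}\sum_{i=t+1}^{t+m}\theta_i$, where $\theta\in[-1,1]^N$ is arbitrary. The work of Drucker [9] and of Qiao and Valiant [19] shows that the optimal error is of order $1/\log N$. Their upper bound predicts with the mean of the preceding window. In our normalization, its leading term is $4/\log_2N\approx2.77/\log N$.

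A sign prior of the form (4.1) identifies the exact constant.

**Theorem 5.1.** *If $(t,m)$ is chosen independently of the data, then*

$$
\lim_{N\to\infty}R^*\log N=\lim_{N\to\infty}R_L^*\log N=2 .
$$

*Proof.* See the Appendix. ∎

The upper bound also applies to forecasters who may choose $t$ adaptively, as [9, 19] allow. We do not claim that it is sharp for them.

## Appendix: Proofs

**Proof of Lemma 4.1(ii).** The argument is a form of the van Trees inequality (see Gill and Levit [11]) that allows some noise levels to be zero. Take $a$ and $c$ from Lemma 2.1. Put $D_i=\varphi'(G_i/\tau_i)$ if $\tau_i>0$ and $D_i=0$ otherwise, and define

$$
T=\langle c,G\rangle-\sum_{i\in S}a_i\sigma_iD_i\varepsilon_i .
$$

Suppose first that $f$ is smooth and compactly supported. Gaussian integration by parts in $G$, together with (2.1), gives

$$
E\langle c,G\rangle f(Y)=\sum_{i\in S}(\Sigma c)_i\,E D_i\partial_if(Y)=\sum_{i\in S}a_i\sigma_i^2\,ED_i\partial_if(Y).
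$$

Integration by parts in $\varepsilon_i$ gives $ED_i\varepsilon_if(Y)=\sigma_iED_i\partial_if(Y)$. Hence $ETf(Y)=0$. Smooth compactly supported functions are dense in $L^2$ of the law of $Y$, so this holds whenever $Ef(Y)^2<\infty$.

The $\varepsilon_i$ are centered and independent of $G$. Integrating by parts once more and using (2.1), we find

$$
ET\langle b,\theta\rangle=E\varphi'(Z)\,b^t\Sigma c=E\varphi'(Z)\,V(\Sigma),
$$

and also

$$
ET^2\le c^t\Sigma c+E\varphi'(Z)^2\sum_{i\in S}a_i^2\sigma_i^2\le V(\Sigma).
$$

The result follows by applying the Cauchy–Schwarz inequality to $T$ and $\langle b,\theta\rangle-f(Y)$. ∎

**Proof of Theorem 5.1.** Write $L=\log N$.

*Upper bound.* Let $r_s=\binom{2s}{s}4^{-s}$ be the coefficients of $(1-z)^{-1/2}$. They satisfy $r_s\le(s+1)^{-1/2}$ and $r_s\sim(\pi s)^{-1/2}$. Extend $\theta$ by zero to $\mathbb Z$, and let $w$ be its convolution with the coefficients of $(1-z)^{1/2}$. Then $w_i$ is a linear function of $\theta_1,\dots,\theta_i$, and

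$$
\theta_i=\sum_{s\ge0}r_sw_{i-s},\qquad|\hat w(x)|^2=|1-e^{ix}|\,|\hat\theta(x)|^2,
$$

where hats now denote Fourier series.

Expand the target in the $w_i$, and predict it by the terms with $i\le t$. This predictor is linear, and its error is $(c_m*w)_{t+m}$, where

$$
c_m(j)=\frac{r_0+\dots+r_j}{m}\,1\{0\le j<m\}.
$$

Put $m_0=\lceil L\rceil$, $M=\lfloor N/L\rfloor$ and $H=\sum_{m=m_0}^M1/m$, so that $H\sim L$. Choose $m\in[m_0,M]$ with probability $1/(mH)$, and independently choose $t$ uniformly from $\{0,\dots,N-M\}$. By Parseval's identity and $\|\theta\|^2\le N$, the risk is at most

$$
\frac{N}{(N-M)H}\ \sup_{0<x\le\pi}\ x\sum_{m\ge m_0}\frac{|\hat c_m(x)|^2}{m}. \tag{A.1}
$$

The sequence $c_m$ is increasing on its support and bounded by $2/\sqrt m$. The triangle inequality and Abel summation therefore give

$$
\frac{|\hat c_m(x)|^2}{m}\le4\min\Big\{1,\frac{\pi^2}{(mx)^2}\Big\}. \tag{A.2}
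$$

For $x\ge m_0^{-1/2}$, the expression under the supremum in (A.1) is thus $O(m_0^{-1/2})$.

If $x\to0$ and $mx\to y>0$, then $\hat c_m(x)/\sqrt m$ converges to $g(y)=\int_0^12\sqrt{v/\pi}\,e^{iyv}\,dv$. By (A.2), dominated convergence and Plancherel's theorem,

$$
\lim_{x\to0}\ x\sum_{m\ge1}\frac{|\hat c_m(x)|^2}{m}=\int_0^\infty|g(y)|^2\,dy=\pi\int_0^1\frac{4v}{\pi}\,dv=2 .
$$

The supremum in (A.1) is therefore at most $2+o(1)$, and $R_L^*\le(2+o(1))/L$.

*Lower bound.* Put

$$
h=\sqrt L,\qquad\kappa=\frac{\pi}{2(h+L)},\qquad\alpha(x)=\kappa(h+\log x)\quad(1\le x\le N),
$$

so that $\alpha(N)=\pi/2$. Define $f_s\ge0$ by

$$
f_0^2=1-\cos\alpha(1),\qquad f_s^2=\cos\alpha(s)-\cos\alpha(s+1)\quad(1\le s<N),
$$

and $f_s=0$ for $s\ge N$. Then $\sum_sf_s^2=1$.

For $h\ge1$, the function $\kappa\sin\alpha(x)/x$ is nonincreasing, because $\kappa\cot\alpha(x)\le\kappa/\alpha(x)\le1/h$. Its integral over $[s,s+1]$ is $f_s^2$. Hence $f_1\ge f_2\ge\cdots$, and

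$$
f_s^2\ge\frac{\kappa\sin\alpha(s+1)}{s+1}\qquad(1\le s<N). \tag{A.3}
$$

Concavity of the sine also gives

$$
\frac{\sin\alpha(s)}{\sin\alpha(m)}\ge\frac{\alpha(s)}{\alpha(m)}\ge1-\frac{\log(m/s)}h\qquad(1\le s\le m\le N). \tag{A.4}
$$

Let $(W_i)_{i\in\mathbb Z}$ be independent standard Gaussian variables, and use the prior

$$
\theta_i=\operatorname{sign}G_i,\qquad G_i=\sum_{s\ge0}f_sW_{i-s}.
$$

Fix $(t,m)$, and reveal all of $(W_i)_{i\le t}$ to the forecaster. This can only reduce the Bayes risk.

For $t<i,j\le t+m$, write $EG_iG_j=Q_{ij}+P_{ij}$, where $Q$ is the contribution of the revealed variables and $P$ is that of the others. Both matrices have nonnegative entries, and the monotonicity of $(f_s)_{s\ge1}$ gives

$$
Q_{ij}=\sum_{s\ge0}f_{i-t+s}f_{j-t+s}\ge\sum_{s\ge m}f_s^2=\cos\alpha(m).
$$

Standard Gaussian variables with correlation $r$ have signs with correlation $(2/\pi)\arcsin r$. Apply this identity to $G$, and then to two copies of $G$ that are conditionally independent given the revealed variables. The Bayes risk for the outcome $(t,m)$ is then

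$$
B_m=\frac{2}{\pi m^2}\sum_{i,j}\big\{\arcsin(Q_{ij}+P_{ij})-\arcsin Q_{ij}\big\}.
$$

By convexity of the arcsine on $[0,1]$, each summand is at least $P_{ij}/\sin\alpha(m)$. Thus

$$
B_m\ge\frac{2}{\pi m^2\sin\alpha(m)}\sum_{l=1}^m(f_0+\dots+f_{l-1})^2. \tag{A.5}
$$

If $m\le\sqrt h$, keep only $f_0$ in (A.5). We have

$$
f_0^2\ge\frac{4\alpha(1)^2}{\pi^2}\ge\frac4{\pi^2}\,\kappa h\sin\alpha(1).
$$

For large $N$, (A.4) then gives $B_m\ge4\kappa\sqrt h/\pi^3$, which exceeds $2/L$.

If $m>\sqrt h$, fix $\gamma\in(0,1)$. By (A.3) and (A.4),

$$
f_s\ge(1-o(1))\sqrt{\frac{\kappa\sin\alpha(m)}{s+1}}\qquad(\gamma m\le s+1\le m),
$$

uniformly in $s$ and $m$. Substituting into (A.5) and comparing sums with integrals yields

$$
B_m\ge\frac{2\kappa}\pi\Big(4\int_\gamma^1(\sqrt y-\sqrt\gamma)^2\,dy-o(1)\Big),
$$

again uniformly in $m$. As $\gamma\to0$, four times the integral tends to $2$, while $2\kappa/\pi\sim1/L$.

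Hence $\min_mB_m\ge(2-o(1))/L$. The prior does not depend on $(t,m)$, so this bound holds for every design. Since $R^*\le R_L^*$, the proof is complete. ∎
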